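\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\veee}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Td}{[-\pi,\pi]^d}
\newcommand{\pc}{p_{\mathrm c}}
\newcommand{\dc}{d_{\mathrm c}}
\newcommand{\dk}{\frac{\mathrm{d}^dk}{(2\pi)^d}}
\newcommand{\eps}{\varepsilon}

\title{Critical two-point functions for long-range models\\ via Wiener's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chen and Sakai on spread-out
self-avoiding walk, percolation and the Ising model with couplings of order
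$|x|^{-d-\alpha}$, $\alpha\ne2$: above the upper-critical dimension, the
critical two-point function is asymptotic to a multiple of
$|x|^{\alpha\wedge2-d}$. We recover their constant and their error term. Like
the earlier proofs, ours starts from the diagrammatic bounds of the lace
expansion. It then inverts the lace-expansion equation on each dyadic shell in
Fourier space, by a quantitative form of Wiener's lemma. One argument covers all
$\alpha\ne2$, as well as random walk. It uses no heat-kernel bounds and no
pointwise lower bound on the couplings.
\end{abstract}

\section{Introduction}

In high dimensions, the critical two-point function of a statistical-mechanical
model is expected to decay like the Green's function of the underlying random
walk. The lace expansion explains why: up to a convolution with a rapidly
decaying function, the two-point function is the Green's function of a kernel
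close to the 1-step distribution. This kernel may take negative values, so the
usual estimates for random walks do not apply to it. Its Fourier transform is
easy to control, and the difficulty is to turn that control into pointwise
estimates.

For long-range models this was done by Chen and Sakai \cite{cs15}. The goal of
this paper is a simpler proof of their theorem. The idea is that the Fourier
transform of the Green's function is singular only at $k=0$. On a shell
$|k|\asymp1/R$ it is the reciprocal of a function of essentially constant size,
and Wiener's lemma says that taking such a reciprocal preserves power-law decay
in $x$-space. The lemma does not care about signs, and its constant is the same
on every shell. Summing over the shells gives both the upper bound that makes the
lace expansion converge and the asymptotic expression.

\subsection{Models and known results}

Let $D$ be a $\Zd$-symmetric probability distribution on $\Zd$ and let $p\ge0$.
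We write $o$ for the origin, $\delta$ for the function $x\mapsto\delta_{o,x}$ and
$*$ for convolution. The two-point function of random walk (RW) is
$G_p=\sum_{n\ge0}p^nD^{*n}$, which gives each path $\omega$ from $o$ to $x$ the
weight $\prod_jpD(\omega_j-\omega_{j-1})$. For self-avoiding walk (SAW) we keep
only the paths with distinct vertices. For percolation, the bonds $\{u,v\}$ are
occupied independently with probability $pD(v-u)$, and $G_p(x)$ is the
probability that $o$ is connected to $x$. For the Ising model, the couplings are
given by $\tanh(\beta J_{u,v})=pD(v-u)$, and $G_p(x)$ is the infinite-volume
limit of $\langle\varphi_o\varphi_x\rangle$ under the free-boundary condition.

Let $\chi_p=\sum_xG_p(x)$ and $\pc=\sup\{p:\chi_p<\infty\}$. It is standard that
$\pc\ge1$ and that $\chi_p\uparrow\infty$ as $p\uparrow\pc$
\cite{a82,an84,ms93}. We denote the percolation probability and the spontaneous
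magnetization by $\theta_p$.

We consider $D$ with a tail of order at most $|x|^{-d-\alpha}$, and set
\begin{equation}\label{eq:dc}
a=\alpha\wedge2,\qquad
\ell=\begin{cases}3&[\text{SAW, Ising}],\\2&[\text{percolation}],\end{cases}
\qquad \dc=\frac{\ell+1}{\ell-1}\,a.
\end{equation}
Thus $\dc=2a$ for SAW and the Ising model, and $\dc=3a$ for percolation. When it
converges, the lace expansion \cite{hs90,ms93,s07,s06} yields a $\Zd$-symmetric
function $\pi_p$ such that
\begin{equation}\label{eq:pi}
G_p=\begin{cases}
\delta+(pD+\pi_p)*G_p&[\text{SAW}],\\
\pi_p+\pi_p*p\big(D-D(o)\delta\big)*G_p&[\text{Ising, percolation}].
\end{cases}
\end{equation}
As in \cite{cs15}, we put both equations in the form
\begin{equation}\label{eq:lace}
G_p=\varPi_p+\varPi_p*pD*G_p,
\end{equation}
where $\varPi_p=\delta$ for RW and
\begin{equation}\label{eq:Pi}
\varPi_p=\sum_{n\ge0}\pi_p^{*n}\quad[\text{SAW}],\qquad
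\varPi_p=\sum_{n\ge1}\big(-pD(o)\big)^{n-1}\pi_p^{*n}\quad
[\text{Ising, percolation}].
\end{equation}

For finite-range models, $|x|^{2-d}$ asymptotics were derived from
\eqref{eq:lace} in \cite{h08,hhs03,s07}. For long-range models, the infrared
bound in Fourier space is due to \cite{hhs08}, and the asymptotics in $x$-space
to \cite{cs15}. The proof in \cite{cs15} first analyzes the RW Green's function.
It then compares $G_p$ with that function, tuning two parameters and estimating
the remaining error kernel. It assumes bounds on $D^{*n}$ and on its discrete
second derivative. The latter is verified there for a class of subordinated walks
by an Edgeworth expansion.

There have been several simplifications since. Chen and Sakai \cite{cs19}
observed that for $\alpha\le2$ the kernel $\varPi_p*D$ is nonnegative, provided
$D$ obeys a matching lower bound, and so removed the derivative bound in that
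range. Under such a lower bound, Liu \cite{l25} showed that $G_p$ is a constant
multiple of a true RW Green's function whenever $\alpha\le2+(\ell-1)(d-\dc)$.
This is the simplest proof we know of the upper bound on $G_{\pc}$ in that range.
It uses heat-kernel bounds and a subcritical decay estimate from \cite{cs15}, and
an asymptotic expression still requires an analysis of the new walk. For larger
$\alpha$, Liu points to the deconvolution method of \cite{ls1,ls2}, which grew
out of \cite{s22} and estimates weak derivatives of high order in Fourier space.
Closest in spirit to our argument is \cite{bhk18}, where the equation for weakly
self-avoiding walk is inverted in a Banach algebra by perturbing around simple
random walk.

\subsection{Main result}

Let $\veee{x}_L=|x|\vee L$ and $\hat f(k)=\sum_xf(x)e^{ik\cdot x}$ for
$k\in\Td$. We use the following properties of $D$, in which $L\ge1$ is the
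spread-out parameter.

\begin{assumption}\label{ass:D}
There are $\eps>0$, $\Delta\in(0,1)$ and $v_\alpha=O(L^a)$ such that
\begin{gather}
D(x)\le O(L^\alpha)\veee{x}_L^{-d-\alpha},\label{eq:D1}\\
1-\hat D(k)=v_\alpha|k|^a\big(1+O((L|k|)^\eps)\big)\qquad[|k|\le1/L],
\label{eq:D2}\\
1-\hat D(k)<2-\Delta\quad[k\in\Td],\qquad
1-\hat D(k)>\Delta\quad[\|k\|_\infty\ge1/L].\label{eq:D3}
\end{gather}
The numbers $\eps,\Delta$ and the implicit constants are independent of $L$.
\end{assumption}

For $\alpha>2$ we have $v_\alpha=\sigma^2/(2d)$, where
$\sigma^2=\sum_x|x|^2D(x)$. We will also need the following consequence of the
assumption:
\begin{equation}\label{eq:D4}
v_\alpha\ge cL^a,\qquad1-\hat D(k)\ge c\big((L|k|)^a\wedge1\big).
\end{equation}
Indeed, for $0<\|k\|_\infty<1/L$ and $n=\lceil(L\|k\|_\infty)^{-1}\rceil$ we have
$\Delta<1-\hat D(nk)\le n^2(1-\hat D(k))$. Hence
$1-\hat D(k)\ge c((L|k|)^2\wedge1)$ on $\Td$. Choose $c_0\in(0,1]$ so that the
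last factor in \eqref{eq:D2} lies in $[\frac12,\frac32]$ when $L|k|\le c_0$.
Taking $L|k|=c_0$ gives the bound on $v_\alpha$. The bound on $1-\hat D$ follows
by treating $L|k|\le c_0$ and $L|k|>c_0$ separately.

\begin{theorem}\label{thm:main}
Let $\alpha>0$, $\alpha\ne2$, let $D$ satisfy Assumption~\ref{ass:D}, and set
\[
\gamma_\alpha=\frac{\Gamma((d-a)/2)}{2^a\pi^{d/2}\Gamma(a/2)}.
\]
Consider RW with $d>a$ and $L\ge1$, or SAW, percolation or the Ising model with
$d>\dc$ and $L\gg1$. There is a $\mu\in(0,a)$ such that, uniformly in $|x|\ge L$,
\begin{equation}\label{eq:main}
G_{\pc}(x)=\frac{\gamma_\alpha/v_\alpha}{A|x|^{d-a}}
+\frac{O(L^{-a+\mu})}{|x|^{d-a+\mu}}.
\end{equation}
Here $A\in(0,\infty)$, with $A=1$ for RW, and
\begin{equation}\label{eq:pcA}
\pc=\hat\varPi_{\pc}(0)^{-1},\qquad
A=\pc+\begin{cases}0&[\alpha<2],\\
\dfrac{\pc^2}{\sigma^2}\displaystyle\sum_x|x|^2\varPi_{\pc}(x)&[\alpha>2].
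\end{cases}
\end{equation}
Moreover, $\chi_p\asymp(\pc-p)^{-1}$ as $p\uparrow\pc$. As $p\downarrow\pc$, we
have $\theta_p\asymp p-\pc$ for percolation and $\theta_p\asymp\sqrt{p-\pc}$ for
the Ising model.
\end{theorem}

\begin{remark}\label{rem}
(a) This is \cite[Theorem~1.2]{cs15} under weaker hypotheses.
Assumption~\ref{ass:D} is what remains of \cite[Assumption~1.1]{cs15} when its
three bounds on $D^{*n}$ are deleted.

(b) The tools of the proof are classical. Lemma~\ref{lem:wiener} is a version,
uniform in the scale, of Jaffard's form of Wiener's lemma \cite{j90}. We prove it
by Brandenburg's squaring trick \cite{b75}, as in the theory of norm-controlled
inversion \cite{gk13,ss19}. Inverting a function locally with a cutoff goes back
to Wiener, and the shells are those of Littlewood and Paley. The bootstrap
argument in $x$-space is from \cite{hhs03}. What we believe to be new is the use
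of Wiener's lemma on every shell to solve \eqref{eq:lace}.

(c) We use no result of \cite{cs15}. We do use the lace expansion and the bounds
on its coefficients by diagrams, as all the proofs mentioned above do. For SAW
and percolation we sum the diagrams in the Appendix. For the Ising model we quote
Sakai's summation \cite{s07,sa22} and do not reprove it. It is printed for
finite-range couplings, and we use it for power-law couplings, as do
\cite{cs15,l25}. The Appendix states exactly what is quoted.

(d) For the Ising model one may prefer to fix $J$ and vary $\beta$, so that $D$
depends on $p$. The proof still applies if Assumption~\ref{ass:D} holds uniformly
in $p\le2$. One parametrizes by $\beta$ in Lemma~\ref{lem:cont}, with $J$ in
place of $D$ in \eqref{eq:diff}, and evaluates $v_\alpha$ and $\sigma^2$ at the
critical point.
\end{remark}

\subsection{Notation and the organization}

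The constants $C,c>0$ may change from line to line. They never depend on $x$, $k$
or the scale $R$ below, nor on $L$ or $p$. For $f:\Zd\to\mathbb R$, $s>0$ and
$R\ge1$, let
\begin{equation}\label{eq:norm}
[f]_s=\sup_x|x|^s|f(x)|,\qquad\|f\|_{(R)}=\|f\|_1+R^{-a}[f]_{d+a}.
\end{equation}
The norm $\|f\|_{(R)}$ is nonincreasing in $R$, and $\|\delta\|_{(R)}=1$. Since
$|y|\vee|x-y|\ge|x|/2$,
\begin{equation}\label{eq:prod}
[f*g]_s\le2^s\big([f]_s\|g\|_1+\|f\|_1[g]_s\big),\qquad
\|f*g\|_{(R)}\le2^{d+a}\|f\|_{(R)}\|g\|_{(R)}.
\end{equation}
For a Schwartz function $\psi$ on $\Rd$ and $R>0$, let
\[
\check\psi_R(x)=\int_{\Rd}\dk\,\psi(Rk)\,e^{-ik\cdot x}
=R^{-d}\check\psi_1(x/R).
\]
If $R\ge1$, then $\|\check\psi_R\|_{(R)}\le C$. If in addition $\psi$ is
supported in $\{|k|\le2\}$, then $\check\psi_R$, as a function on $\Zd$, has
Fourier transform $\psi(Rk)$.

In Section~\ref{s:prelim} we estimate the Green's function of a signed kernel and
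prove that $G_p$ is continuous in $p$ in a weighted norm. In
Section~\ref{s:proof} we combine these facts with the lace expansion to prove
Theorem~\ref{thm:main}.

\section{Preliminaries}\label{s:prelim}

\subsection{Asymptotics of signed Green's functions}

In this subsection, $b>0$ satisfies $b\ne2$ and $b\wedge2=a<d$. Constants may
depend on $d,b,K$ and $\eps$.

\begin{proposition}\label{prop:green}
Let $K\ge2$ and $L\ge1$. Let $P$ and $Q$ be even real functions on $\Zd$ with
$\|P\|_{(L)}\le K$ and
\begin{equation}\label{eq:Q}
|Q(x)|\le\frac{KL^b}{\veee{x}_L^{d+b}},\qquad
\hat Q(k)\ge-1+\frac1K,\qquad
1-\hat Q(k)\ge\frac{(L|k|)^a\wedge1}K.
\end{equation}
Define
\[
\hat H(k)=\frac{\hat P(k)}{1-\hat Q(k)},\qquad
H(x)=\int_{\Td}\dk\,\hat H(k)\,e^{-ik\cdot x}.
\]
\textup{(i)} If $P=Q$, then $|H(x)|\le CL^{-a}\veee{x}_L^{a-d}$ for all $x$.

\noindent\textup{(ii)} Suppose that, for some $w\ge L^a/K$ and $\eps\in(0,1]$,
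\begin{equation}\label{eq:symbol}
\Big|\hat H(k)-\frac1{w|k|^a}\Big|\le K(L|k|)^{\eps-a}\qquad[0<|k|\le1/L].
\end{equation}
Then, with $\mu=2a\eps/(d+a+\eps)\in(0,a)$,
\[
\Big|H(x)-\frac{\gamma_\alpha/w}{|x|^{d-a}}\Big|
\le\frac{CL^{-a+\mu}}{|x|^{d-a+\mu}}\qquad[|x|\ge L].
\]
\end{proposition}

Since $b\ne2$, the first bound in \eqref{eq:Q} gives
\begin{equation}\label{eq:Qsum}
[Q]_{d+a}\le KL^a,\qquad
\sum_y|Q(y)|\Big(\frac{|y|^2}{R^2}\wedge1\Big)\le C(L/R)^a\qquad[R\ge L],
\end{equation}
as well as $\|Q\|_1\le C$ and $\|Q\|_\infty\le KL^{-d}$. The proposition rests on
two lemmas, which we prove afterwards.

\begin{lemma}[Wiener's lemma at scale $R$]\label{lem:wiener}
Let $R\ge1$ and $K\ge2$. If $\|f\|_{(R)}\le K$, $\|f\|_\infty\le KR^{-d}$ and
$\|\hat f\|_\infty\le1-1/K$, then $1/(1-\hat f)$ is the Fourier transform of a
function $U$ with $\|U\|_{(R)}\le C$.
\end{lemma}

\begin{lemma}\label{lem:local}
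Let $Q$ be as in Proposition~\ref{prop:green} and fix a Schwartz function $\psi$.
Then
\[
\|Q*\check\psi_R-\hat Q(0)\check\psi_R\|_{(R)}\le C(L/R)^a\qquad[R\ge L].
\]
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:green}]
Fix a smooth even $\phi:\Rd\to[0,1]$ that equals $1$ for $|k|\le\frac12$ and $0$
for $|k|\ge1$. Let
\[
\eta(k)=\phi(k)-\phi(2k),\qquad\zeta(k)=\phi(k/2)-\phi(4k).
\]
Both functions take values in $[0,1]$. The function $\eta$ is supported in
$\{\frac14\le|k|\le1\}$. The function $\zeta$ equals $1$ on that set and is
supported in $\{\frac18\le|k|\le2\}$. Let $R$ run over $L,2L,4L,\dots$. Since
$\sum_R\eta(Rk)=\phi(Lk)$ for $k\ne0$ and $\hat H$ is integrable,
\[
H=H_*+\sum_RH_R,\qquad\text{where}\quad
\hat H_*(k)=\big(1-\phi(Lk)\big)\hat H(k),\quad\hat H_R(k)=\eta(Rk)\hat H(k).
\]
We claim that
\begin{equation}\label{eq:shell}
\|H_*\|_{(L)}\le C,\qquad\|H_R\|_{(R)}\le C(R/L)^a.
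\end{equation}

For $H_*$, let $f=Q-Q*\check\phi_{2L}$. Then $\|f\|_{(L)}\le C$ and
$\|f\|_\infty\le CL^{-d}$. The transform $\hat f(k)=(1-\phi(2Lk))\hat Q(k)$
vanishes for $|k|\le1/(4L)$, so $\|\hat f\|_\infty\le1-c$ by \eqref{eq:Q}. Let
$U$ be given by Lemma~\ref{lem:wiener} at scale $L$. Since $\hat f=\hat Q$
wherever $\phi(Lk)\ne1$, we have $H_*=P*(\delta-\check\phi_L)*U$, and the claim
follows from \eqref{eq:prod}.

For $H_R$, let $m=1-\hat Q(0)+(L/R)^a$. This is the size of $1-\hat Q$ on the
shell. Indeed, on the support of $\zeta(R\,\cdot)$ we have
$(L/R)^a\le C(1-\hat Q(k))$ by \eqref{eq:Q} and
$|\hat Q(0)-\hat Q(k)|\le C(L/R)^a$ by \eqref{eq:Qsum}. Therefore
\begin{equation}\label{eq:m}
1-\hat Q(k)\ge cm\qquad[\zeta(Rk)\ne0].
\end{equation}
In the other direction, by Lemma~\ref{lem:local} there is a constant $M$ such
that $u=(\delta-Q)*\check\zeta_R$ obeys $\|u\|_{(R)}\le Mm$. Let
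\[
f=\check\zeta_R-\frac u{2Mm},\qquad\text{so that}\qquad
\hat f(k)=\zeta(Rk)\Big(1-\frac{1-\hat Q(k)}{2Mm}\Big).
\]
Then $\|f\|_{(R)}\le C$. We have $\hat f\ge-\frac12$ because $|\hat u|\le Mm$,
and $\hat f\le1-c$ by \eqref{eq:m}. Also $\|f\|_\infty\le CR^{-d}$, because
$\hat f$ is supported in $\{|k|\le2/R\}$. Let $U$ be given by
Lemma~\ref{lem:wiener} at scale $R$. On the support of $\eta(R\,\cdot)$ we have
$1-\hat Q=2Mm(1-\hat f)$, so
\[
H_R=\frac1{2Mm}\,P*\check\eta_R*U.
\]
By \eqref{eq:prod} and $m\ge(L/R)^a$, this proves \eqref{eq:shell}.

It remains to sum over the shells. By \eqref{eq:shell},
$|H_*(x)|\le CL^a|x|^{-d-a}$ and $|H_R(x)|\le CL^{-a}R^{2a}|x|^{-d-a}$. Hence,
for $x\ne o$ and any $r\ge L$,
\begin{equation}\label{eq:small}
|H_*(x)|+\sum_{R\le r}|H_R(x)|\le CL^{-a}r^{2a}|x|^{-d-a}.
\end{equation}

(i) Integrating $|\hat H_R|$ gives $|H_R(x)|\le CL^{-a}R^{a-d}$. For $|x|\ge L$,
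sum this over $R>|x|$ and use \eqref{eq:small} with $r=|x|$. For $|x|<L$, write
$\hat H=\hat Q+\hat Q^2/(1-\hat Q)$ and use Parseval's identity:
\[
|H(x)|\le\|Q\|_\infty+C\|Q\|_2^2
+C\int_{|k|\le1/L}\frac{\mathrm d^dk}{(L|k|)^a}\le CL^{-d}.
\]

(ii) We decompose the Riesz kernel in the same way. Let $\psi(k)=\eta(k)|k|^{-a}$
and, for $R\in2^{\mathbb Z}L$, let
\[
Y_R(x)=\frac{R^a}w\,\check\psi_R(x)
=\int_{\Rd}\dk\,\frac{\eta(Rk)}{w|k|^a}\,e^{-ik\cdot x}.
\]
Since $\psi$ is a Schwartz function,
$|Y_R(x)|\le CL^{-a}R^{a-d}(1\wedge(R/|x|)^{d+a})$. So $\sum_RY_R$ converges
locally uniformly on $\Rd\setminus\{o\}$. As a distribution it converges to the
inverse Fourier transform of $1/(w|k|^a)$, which is
$(\gamma_\alpha/w)|x|^{a-d}$ \cite[Chapter~V]{st70}. The sum of $|Y_R(x)|$ over
all $R\le r$ obeys the bound in \eqref{eq:small}. For $R>r\ge L$, integrating
\eqref{eq:symbol} gives $|H_R(x)-Y_R(x)|\le CR^{-d}(R/L)^{a-\eps}$. Therefore
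\[
\Big|H(x)-\frac{\gamma_\alpha/w}{|x|^{d-a}}\Big|
\le CL^{-d}\Big((r/L)^{2a}(|x|/L)^{-d-a}+(r/L)^{a-d-\eps}\Big).
\]
Choose $r/L=(|x|/L)^{(d+a)/(d+a+\eps)}\ge1$. Then both terms in the parentheses
equal $(|x|/L)^{a-d-\mu}$, as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wiener}]
Let $\rho=1-1/K$, $g_j=(f/\rho)^{*2^j}$ and $M_j=1\vee R^{-a}[g_j]_{d+a}$. We
have $\|g_j\|_\infty\le CR^{-d}$ for all $j\ge0$. This is assumed for $j=0$. For
$j\ge1$, we use $|\hat g_j|\le|\hat f/\rho|^2$ and
$\|f\|_2^2\le\|f\|_1\|f\|_\infty$. Splitting the sum over $x$ at
$|x|=r\equiv RM_j^{1/(d+a)}\ge1$, we obtain
\[
\|g_j\|_1\le Cr^dR^{-d}+CM_jR^ar^{-a}\le CM_j^{d/(d+a)}.
\]
Since $g_{j+1}=g_j*g_j$, the first inequality in \eqref{eq:prod} yields
\[
M_{j+1}\le CM_j^\nu,\qquad\nu=1+\frac d{d+a}<2.
\]
As $M_0\le2K$, it follows that $\log M_j\le C\nu^j$. Hence
$\|f^{*2^j}\|_{(R)}\le C\rho^{2^j}e^{C\nu^j}$, which is summable in $j$ because
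$\nu<2$. By \eqref{eq:prod}, the product
$U=(\delta+f)*(\delta+f^{*2})*(\delta+f^{*4})*\cdots$ converges, and
\[
\|U\|_{(R)}\le\prod_{j\ge0}\big(1+2^{d+a}\|f^{*2^j}\|_{(R)}\big)\le C.
\]
Its Fourier transform is $\prod_j(1+\hat f^{\,2^j})=1/(1-\hat f)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
The function to be estimated is
$\sum_yQ(y)(\check\psi_R(x-y)-\check\psi_R(x))$. By \eqref{eq:Qsum}, the
restriction of $Q$ to $\{|y|>R\}$ has $(R)$-norm at most $C(L/R)^a$. By
\eqref{eq:prod}, so does its contribution to the sum. Since $Q$ is even, the
remaining terms add up to
\[
\frac12\sum_{|y|\le R}Q(y)
\big(\check\psi_R(x+y)+\check\psi_R(x-y)-2\check\psi_R(x)\big).
\]
By Taylor's theorem and \eqref{eq:Qsum}, this is at most $C(L/R)^a$ times
$R^{-d}(1+|x|/R)^{-d-a}$ in absolute value. The last function has bounded
$(R)$-norm.
\end{proof}

\subsection{Continuity of $G_p$}

We now consider SAW, percolation and the Ising model, with $L$ so large that
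$\|D\|_\infty\le\frac14$. Let
\[
q=d-a,\qquad T_p=pD*G_p.
\]
We recall three standard facts. First, $G_p(x)$ is the increasing limit of its
finite-volume versions, which are continuous and nondecreasing in $p$. So it is
nondecreasing and left-continuous in $p$. Second,
\begin{equation}\label{eq:first}
G_p(o)=1,\qquad G_p(x)\le T_p(x)\quad[x\ne o].
\end{equation}
For SAW and percolation this follows by specifying the first step, and for the
Ising model it is an inequality of Griffiths \cite{g67}. Third, for
$0\le p\le p'\le2$,
\begin{equation}\label{eq:diff}
0\le G_{p'}-G_p\le2(p'-p)\,G_{p'}*D*G_{p'}.
\end{equation}
Indeed, in a finite volume the $p$-derivative of the two-point function is at
most $2G_p*D*G_p$. For SAW, differentiation marks a step, and we drop the
avoidance between the parts before and after it. For percolation we use Russo's
formula and the BK inequality. For the Ising model we use Lebowitz' inequality
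\cite{l74} and $\partial_p\tanh^{-1}(pD)\le2D$. Integrating and taking the
infinite-volume limit gives \eqref{eq:diff}.

\begin{lemma}\label{lem:cont}
The maps $p\mapsto G_p$ and $p\mapsto T_p$ are continuous on $[0,\pc\wedge2)$ in
the norm $\|\cdot\|_1+[\,\cdot\,]_q$.
\end{lemma}

\begin{proof}
Fix $p_0<\pc\wedge2$. For $n\in\mathbb N$, let
$N(f)=\|f\|_1+\sup_x(|x|\wedge n)^q|f(x)|$, which is finite for summable $f$. As
in \eqref{eq:prod}, $N(f*g)\le2^q(N(f)\|g\|_1+\|f\|_1N(g))$. Since
$[D]_q<\infty$ and $1\le\|G_{p'}\|_1\le\chi_{p_0}$, inequality \eqref{eq:diff}
gives
\[
N(G_{p'}-G_p)\le B(p'-p)N(G_{p'})\qquad[0\le p\le p'\le p_0],
\]
where $B$ depends on $p_0$ and $L$ but not on $n$. In particular,
$N(G_{p'})\le2N(G_p)$ if $p'-p\le1/(2B)$. Since $N(G_0)=1$, we obtain
$N(G_{p'})\le2^{\lceil2Bp_0\rceil}$ for all $p'\le p_0$. Substituting this in the
display and letting $n\to\infty$ shows that $G_p$ is Lipschitz on $[0,p_0]$. By
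\eqref{eq:prod}, so is $T_p$.
\end{proof}

\section{Proof of the main result}\label{s:proof}

We apply Proposition~\ref{prop:green} twice, both times with
$Q=p\varPi_p*D$. Part~(i) gives the infrared bound in $x$-space
(Section~\ref{ss:ir}), and part~(ii) gives the asymptotic expression
(Section~\ref{ss:asy}). By \eqref{eq:dc}, the condition $d>\dc$ is equivalent to
\begin{equation}\label{eq:excess}
\ell q>d+a.
\end{equation}
Decreasing $\eps$ in \eqref{eq:D2} if necessary, we assume that
$\eps\le a\wedge1$, that $\eps<\ell q-d-a$, and that $\eps\le2-a$ if $\alpha<2$.

\subsection{Bounds on $\varPi_p$ given the infrared bound}

The lace expansion enters through the following estimate, which is of the type
introduced in \cite[Proposition~1.8]{hhs03}.

\begin{proposition}\label{prop:lace}
Let $d>\dc$ and $K_1<\infty$. There are $C_1,L_1<\infty$ such that, if
$L\ge L_1$, $p<\pc\wedge2$ and
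\begin{equation}\label{eq:hyp}
T_p(x)\le K_1L^{-a}\veee{x}_L^{-q}\qquad[x\in\Zd],
\end{equation}
then \eqref{eq:lace} holds and
$|\varPi_p(x)-\delta_{o,x}|\le C_1L^{-a}\veee{x}_1^{-\ell q}$.
\end{proposition}

\begin{proof}
By the diagrammatic bounds in the Appendix, \eqref{eq:pi} holds with
\begin{equation}\label{eq:pibd}
O(L^{-a})\veee{x}_1^{-\ell q}\ge
\begin{cases}|\pi_p(x)|&[\text{SAW}],\\
|\pi_p(x)-\delta_{o,x}|&[\text{Ising, percolation}],\end{cases}
\end{equation}
where the constant depends on $K_1$. Since $\ell q>d$, the norm
$\sup_x\veee{x}_1^{\ell q}|f(x)|$ is equivalent to $\|f\|_1+[f]_{\ell q}$, and so
it is submultiplicative up to a constant by \eqref{eq:prod}. Also
$pD(o)=O(L^{-d})$. Hence, for large $L$, the series in \eqref{eq:Pi} converge in
this norm to $\delta+O(L^{-a})$. Convolving \eqref{eq:pi} with the inverse of
$\delta-\pi_p$ for SAW, or of $\delta+pD(o)\pi_p$ otherwise, gives
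\eqref{eq:lace}.
\end{proof}

Next we check the hypotheses of Proposition~\ref{prop:green}. Let
$b=\alpha\wedge(\ell q-d)$. By \eqref{eq:excess}, $b\ne2$ and $b\wedge2=a$.

\begin{lemma}\label{lem:Q}
There are $\vartheta_0>0$ and $K_0<\infty$, independent of $L\ge1$, with the
following property. Let $\varPi$ be $\Zd$-symmetric, let $\vartheta\le\vartheta_0$
and suppose that
\begin{equation}\label{eq:Pihyp}
|\varPi(x)-\delta_{o,x}|\le\vartheta\veee{x}_1^{-\ell q},\qquad
0\le p\le2,\qquad p\hat\varPi(0)\le1.
\end{equation}
Then $Q=p\varPi*D$ satisfies \eqref{eq:Q} with $K=K_0$, and
$\|Q\|_{(L)},\|\varPi\|_{(L)}\le K_0$. Moreover, $\hat\varPi\ge\frac23$ and
\begin{equation}\label{eq:kappa}
\hat\varPi(0)-\hat\varPi(k)=\kappa|k|^a+O(\vartheta)|k|^{a+\eps},\qquad
\kappa=\begin{cases}0&[\alpha<2],\\
\frac1{2d}\sum_x|x|^2\varPi(x)=O(\vartheta)&[\alpha>2].\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
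By \eqref{eq:Pihyp} and the choice of $\eps$, both $\|\varPi-\delta\|_1$ and
$\sum_x|x|^{a+\eps}|\varPi(x)|$ are $O(\vartheta)$. So $\hat\varPi\ge\frac23$ if
$\vartheta_0$ is small. For $\alpha<2$, \eqref{eq:kappa} follows from
$1-\cos t\le2|t|^{a+\eps}$. For $\alpha>2$, it follows from
$1-\cos t=t^2/2+O(|t|^{2+\eps})$ and symmetry.

By \eqref{eq:D1} and \eqref{eq:prod}, $\|Q\|_\infty\le CL^{-d}$ and
$[Q]_{d+b}\le CL^b$. This gives the first bound in \eqref{eq:Q}, hence the bound
on $\|Q\|_{(L)}$. The bound on $\|\varPi\|_{(L)}$ follows from \eqref{eq:excess}.
Finally, let $z=p\hat\varPi(0)\in[0,1]$. By \eqref{eq:kappa},
\[
\hat Q(k)=z\hat D(k)+O(\vartheta)\big((L|k|)^a\wedge1\big).
\]
We have $z\hat D\ge-1+\Delta$ by \eqref{eq:D3}, and
$1-z\hat D\ge\frac12(1-\hat D)$ because this holds at $z=0$ and at $z=1$. By
\eqref{eq:D4}, the other two bounds in \eqref{eq:Q} hold if $\vartheta_0$ is
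small.
\end{proof}

\subsection{The infrared bound in $x$-space}\label{ss:ir}

Let $C_*$ be the constant in Proposition~\ref{prop:green}(i) for $K=K_0$. Take
$K_1=2C_*$ in Proposition~\ref{prop:lace}, and from now on let $L\ge L_1$ be so
large that $\vartheta\equiv C_1L^{-a}\le\vartheta_0$.

\begin{theorem}\label{thm:ir}
For SAW, percolation and the Ising model with $d>\dc$ and $L$ as above, we have
$\pc\le\frac32$ and
\[
T_p(x)\le C_*L^{-a}\veee{x}_L^{-q}\qquad[x\in\Zd,\ p\le\pc].
\]
Moreover, \eqref{eq:lace} holds and $\varPi_p$ satisfies \eqref{eq:Pihyp} for
every $p<\pc$.
\end{theorem}

\begin{proof}
Let $g_p=\sup_xL^a\veee{x}_L^qT_p(x)$. Then $g_0=0$, and $g_p$ is continuous on
$[0,\pc\wedge2)$ by Lemma~\ref{lem:cont}. Suppose that $p<\pc\wedge2$ and
$g_p\le2C_*$, so that Proposition~\ref{prop:lace} applies. Summing
\eqref{eq:lace} over $\Zd$ gives
\begin{equation}\label{eq:chi}
p\hat\varPi_p(0)=\frac{p\chi_p}{1+p\chi_p}<1.
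\end{equation}
Thus \eqref{eq:Pihyp} holds, and Lemma~\ref{lem:Q} applies to
$Q_p=p\varPi_p*D$. The Fourier transform of \eqref{eq:lace} gives
\begin{equation}\label{eq:fourier}
\hat G_p=\frac{\hat\varPi_p}{1-\hat Q_p},\qquad
\hat T_p=\frac{\hat Q_p}{1-\hat Q_p}.
\end{equation}
By Proposition~\ref{prop:green}(i), $g_p\le C_*$.

So $g_p$ takes no value in $(C_*,2C_*]$, and therefore $g_p\le C_*$ for all
$p<\pc\wedge2$. For all such $p$, \eqref{eq:chi} and
$\hat\varPi_p(0)\ge\frac23$ give $p<\frac32$. Hence $\pc\le\frac32$. The bound at
$p=\pc$ follows by monotone convergence.
\end{proof}

\subsection{The asymptotic expression for $G_{\pc}$}\label{ss:asy}

First we pass to the critical point. Take a sequence $p\uparrow\pc$ along which
$\varPi_p$ converges pointwise to some $\varPi$. By \eqref{eq:Pihyp}, the
convergence also holds in $\ell^1$. By \eqref{eq:chi} and
$\chi_p\uparrow\infty$, we have $\pc\hat\varPi(0)=1$. So $\varPi$ satisfies
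\eqref{eq:Pihyp} with $p=\pc$, and Lemma~\ref{lem:Q} applies to
$Q=\pc\varPi*D$. Since $T_p$ increases to the bounded function $T_{\pc}$,
equation \eqref{eq:lace} passes to the limit:
$G_{\pc}=\varPi*(\delta+T_{\pc})$. Convolving with $\pc D$ shows that
$(\delta+T_{\pc})*(\delta-Q)=\delta$. Hence every summable solution of
\eqref{eq:lace} at $\pc$ equals $G_{\pc}*(\delta-Q)$, which identifies $\varPi$
as $\varPi_{\pc}$.

By \eqref{eq:Q}, the functions $\hat G_p$ in \eqref{eq:fourier} are dominated by
a multiple of the integrable function $((L|k|)^a\wedge1)^{-1}$. Therefore
\[
G_{\pc}(x)=\int_{\Td}\dk\,\hat H(k)\,e^{-ik\cdot x},\qquad
\hat H=\frac{\hat\varPi}{1-\hat Q}.
\]
For RW with $d>a$ and any $L\ge1$, the same formula holds with $\varPi=\delta$,
$\pc=1$ and $Q=D$, by \eqref{eq:D4} and dominated convergence. In that case
\eqref{eq:Q} holds with $b=\alpha$ by \eqref{eq:D1}, \eqref{eq:D3} and
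\eqref{eq:D4}, and we set $\kappa=\vartheta=0$ below.

It remains to verify \eqref{eq:symbol}. Using $\pc=1/\hat\varPi(0)$, then
\eqref{eq:D2}, \eqref{eq:kappa} and $\eps\le a$, we obtain for $0<|k|\le1/L$ that
\[
\frac1{\hat H(k)}=\pc\big(1-\hat D(k)\big)
+\frac{\hat\varPi(0)-\hat\varPi(k)}{\hat\varPi(0)\hat\varPi(k)}
=(\pc v_\alpha+\pc^2\kappa)|k|^a+O\big((L|k|)^{a+\eps}\big).
\]
The coefficient of $|k|^a$ is $w\equiv Av_\alpha$, with $A$ as in \eqref{eq:pcA}.
Since $A=1+O(\vartheta)$, we have $w\ge cL^a$ by \eqref{eq:D4}, after increasing
$L$ in the interacting case. Also $1/\hat H(k)\ge c(L|k|)^a$ by \eqref{eq:Q}.
Taking reciprocals gives \eqref{eq:symbol}, and
Proposition~\ref{prop:green}(ii) with $P=\varPi$ yields \eqref{eq:main}.

Finally, by \eqref{eq:first} and Theorem~\ref{thm:ir}, $G_{\pc}\in\ell^2$ for SAW
and the Ising model, and $G_{\pc}\in\ell^{3/2}$ for percolation. By Young's
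inequality, this gives the bubble condition $G_{\pc}^{*2}(o)<\infty$ and the
triangle condition $G_{\pc}^{*3}(o)<\infty$, respectively. These conditions imply
the stated behavior of $\chi_p$ and $\theta_p$ \cite{a82,af86,an84,ba91,ms93};
see \cite{hhs08} for the long-range setting. For RW, $\chi_p=(1-p)^{-1}$. This
completes the proof of Theorem~\ref{thm:main}.\qed

\appendix
\setcounter{section}{1}
\setcounter{equation}{0}
\section*{Appendix: The diagrammatic bounds}

Here we explain how \eqref{eq:pibd} follows from \eqref{eq:hyp}. The bounds on
the coefficients by diagrams hold for any $D$, and we sum the diagrams along the
lines of \cite{hhs03}. We drop the subscript $p$, and set
$\lambda=K_1L^{-a}\le1$ and $h(x)=\veee{x}_1^{-q}$. By \eqref{eq:hyp} and
\eqref{eq:first}, we have $T\le\lambda h$ and $G\le h$, and
$G(x)\le\lambda h(x)$ for $x\ne o$. By the triangle inequality,
\begin{equation}\label{eq:path}
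h(u-z)h(z-v)\le2^qh(u-v)\big(h(u-z)+h(z-v)\big).
\end{equation}

\paragraph{SAW.}
Here $\pi=\sum_{N\ge1}(-1)^N\pi^{(N)}$, where $0\le\pi^{(1)}\le T(o)\delta$ and,
for $N\ge2$,
\[
0\le\pi^{(N)}(x)\le\sum_{x_2,\dots,x_{N-1}}T(x_2-x_1)\,T(x_N-x_{N-1})
\prod_{i=1}^{N-1}T(x_{i+1}-x_i)\prod_{i=1}^{N-2}G(x_{i+2}-x_i),
\]
with $x_1=o$ and $x_N=x$ \cite[Chapters~3--4]{s06}. Since $d>2a$, we have
$h\in\ell^2$. By \eqref{eq:path} and the Cauchy--Schwarz inequality,
\[
\sum_zh(u-z)h(z-v)\,h(u'-z)h(z-v')\le Ch(u-v)h(u'-v').
\]
Replace $T$ by $\lambda h$ and $G$ by $h$ in the diagram. For $N\ge3$, apply the
last inequality to the sum over $x_2$, with $u=u'=x_1$. The result is $C$ times
the diagram with $N-1$ vertices. The diagram for $N=2$ is $h(x)^3$. Hence
$\pi^{(N)}\le C^N\lambda^{N+1}h^3$, and \eqref{eq:pibd} follows for small
$\lambda$.

\paragraph{Percolation.}
Here $\pi=\sum_{N\ge0}(-1)^N\pi^{(N)}$, where $\pi^{(0)}(o)=1$ and
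$0\le\pi^{(0)}\le G^2$. If the series is stopped at $N$, the error in
\eqref{eq:pi} is at most $\pi^{(N)}*T$. For $N\ge1$, the bounds of \cite{hs90}
(see also \cite[Chapter~10]{s06}) read
\begin{align*}
0\le\pi^{(N)}(x)&\le\sum_{z,t}f_N(z,t)\,G(z-t)G(x-z)G(x-t),\\
f_1(z,t)&=\sum_{w,u}G(w)G(u)G(w-u)\,G(z-w)T(t-u),\\
f_{N+1}(z',t')&=\sum_{z,t,w,u}f_N(z,t)\,B(z,t;w,u)\,G(z'-w)T(t'-u),
\end{align*}
where
\[
B(z,t;w,u)=G(z-t)G(w-t)G(u-z)G(w-u)
+\delta_{t,w}G(u-z)\sum_yG(y-t)G(y-z)G(y-u).
\]
Since $d>3a$, we have $h\in\ell^{3/2}$. By Young's and H\"older's inequalities,
$h_2\equiv h*h\in\ell^3$, $hh_2\in\ell^1$ and $h*h_2\in\ell^\infty$. Two uses of
\eqref{eq:path} and the last fact give
\begin{equation}\label{eq:rung}
\sum_{w,u}h(w)h(u)\,h(w-u)\,h(z-w)h(t-u)\le Ch(z)h(t).
\end{equation}

We show by induction that $f_N(z,t)\le(C\lambda)^Nh(z)h(t)$. The case $N=1$ is
\eqref{eq:rung}. In the inductive step, the first term of $B$ is handled by
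applying \eqref{eq:rung} twice. For the second term we need
\[
\sum_{z,t,u,y}\big[h(t)h(z'-t)\big]\big[h(z)h(u-z)h(t'-u)\big]\,
h(y-t)h(y-z)h(y-u)\le Ch(z')h(t').
\]
Apply \eqref{eq:path} to the first bracket and sum over $t$. This produces
$2^qh(z')(h_2(y)+h_2(y-z'))$. In the second bracket, one of the three factors is
at most $3^qh(t')$. If we extract the middle factor, the remaining sum is at most
$2\|h_2\|_3^3$. If we extract either of the others, it is at most
$2\|hh_2\|_1\|h*h_2\|_\infty$. This completes the induction. One more use of
\eqref{eq:rung} gives $\pi^{(N)}\le C(C\lambda)^Nh^2$, and \eqref{eq:pi} and
\eqref{eq:pibd} follow for small $\lambda$.

\paragraph{The Ising model.}
Here we quote two results of Sakai. The first is the expansion
\cite[Proposition~1.1]{s07}. For any ferromagnetic couplings and any finite
$\Lambda\subset\Zd$, there are functions $\pi_\Lambda^{(N)}\ge0$, with
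$\pi_\Lambda^{(0)}(o)\ge1$, such that the finite-volume version of \eqref{eq:pi}
holds with $\sum_{j\le N}(-1)^j\pi_\Lambda^{(j)}$ in place of $\pi$, up to an
error of at most $\pi_\Lambda^{(N)}*T$.

The second is the bound on the coefficients. Let $d/2<q<d$ and $p\le2$, and
suppose that $T(x)$, and hence $G(x)$ for $x\ne o$, is at most
$\lambda\veee{x}_L^{-q}$ with $\lambda=O(L^{q-d})$. Then, for $L\gg1$ and
uniformly in $\Lambda$,
\begin{equation}\label{eq:ising}
\sum_{N\ge0}\pi_\Lambda^{(N)}(x)\le\delta_{o,x}+O(\lambda)\veee{x}_1^{-3q}.
\end{equation}
This is \cite[Proposition~3.1]{s07}, whose proof is corrected in \cite{sa22}. The
diagrams of \cite{sa22} are derived for general ferromagnetic couplings. Their
summation in \cite[Section~5]{sa22} is written for finite range and $q=d-2$. It
proceeds by convolution bounds for power functions, starting from the pointwise
bounds on the lines of the diagrams. As noted in Remark~\ref{rem}(c), we use it
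for the couplings of Assumption~\ref{ass:D} and $q=d-a>d/2$.

Given \eqref{eq:ising}, let $N\to\infty$, and then let $\Lambda\uparrow\Zd$ along
a subsequence of cubes centered at $o$. Dominated convergence gives \eqref{eq:pi}
and \eqref{eq:pibd}.

\end{document}
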